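\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\bf P}}
\def\QQ{{\bf Q}}
\def\cA{{\cal A}}
\def\bB{b_{\rm BMD}}
\def\bL{b_{\rm LM}}
\def\SLE{{\rm SLE}}
\def\SKLE{{\rm SKLE}}
\def\dist{{\rm dist}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\wt{\widetilde}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$ \bigskip}}

\begin{document}
\title{\bf Stochastic Komatu-Loewner evolutions and SLEs over the whole lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be the upper half plane with $N\ge1$ horizontal slits removed. Chen, Fukushima and Suzuki showed that the stochastic Komatu-Loewner evolution $\SKLE_{\sqrt\kappa,b}$ in $D$ is a time-changed Girsanov transform of $\SLE_\kappa$ up to each of a sequence of stopping times. We compare the two laws with no stopping. For a natural class of drifts they are equivalent on the event that the hulls stay away from the slits. For $b=\lambda\bB$, where $\bB$ is the BMD domain constant, this event has probability one exactly when $\kappa<8$ and $\lambda>0$. On its complement the two laws are mutually singular, except when $(\kappa,\lambda)=(6,-1)$. We also prove that the SKLE corresponding to Lawler's Laplacian-$b$ motion is non-explosive if and only if $\kappa\le4$, as conjectured by Murayama following Lawler. The proofs reduce the motion of each slit to a one-dimensional equation, in which all the other slits contribute only a term of bounded total variation.
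\end{abstract}

\noindent{\bf AMS 2020 Mathematics Subject Classification}: Primary 60J67; Secondary 30C20, 60G30, 60H10

\smallskip\noindent{\bf Keywords and phrases:} stochastic Komatu-Loewner evolution, SLE, absolute continuity, explosion, harmonic measure, Laplacian-$b$ motion

\section{Introduction}

A continuous real function $U$ generates growing hulls in the upper half plane $\HH$ through the chordal Loewner equation $\dot z=2/(z-U)$. The choice $U(t)=U(0)+\sqrt\kappa B_t$, with $\kappa>0$ and $B$ a standard Brownian motion, gives $\SLE_\kappa$. By \cite{RS}, and \cite{LSW} for $\kappa=8$, its hulls are generated by a continuous curve $\gamma$ with the following almost sure properties. For $\kappa\le4$ it is simple and does not return to $\RR$. For $\kappa>4$ the hulls eventually contain every bounded subset of $\HH$. For $\kappa<8$ it tends to $\infty$ and misses any given point of $\overline\HH\setminus\{U(0)\}$. For $\kappa\ge8$ it fills its hulls.

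Fix a {\it standard slit domain} $D=\HH\setminus K$, where $K$ is the union of disjoint compact horizontal segments $C_1,\dots,C_N\subset\HH$. Let $\Psi_D(z,\xi)$ be the complex Poisson kernel of Brownian motion with darning (BMD) \cite{CFR}. It is analytic in $z\in D$ and vanishes at $\infty$. Its imaginary part is positive, constant on each slit and zero on $\RR\setminus\{\xi\}$. The {\it BMD domain constant} is defined by
\[
\Psi_D(z,\xi)=-\frac1{\pi(z-\xi)}+\frac{\bB(\xi,D)}{2\pi}+o(1),\qquad z\to\xi .
\]
The Komatu-Loewner equation is
\begin{equation}\label{KL}
\partial_tg_t(z)=-2\pi\Psi_{D_t}(g_t(z),\xi(t)),\qquad g_0(z)=z,
\end{equation}
where the endpoints of the slits of $D_t$ are moved by the same vector field \cite{BF,CFR,CF}. It produces hulls $F_t\subset D$ and conformal maps $g_t:D\setminus F_t\to D_t$ with $g_t(z)=z+2t/z+o(1/z)$ at $\infty$. We call $(\xi(t),D_t)$ the {\it state}. The evolution $\SKLE_{\sqrt\kappa,b}$ of \cite{CF} is obtained from
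\[
d\xi(t)=\sqrt\kappa\,dB_t+b(\xi(t),D_t)\,dt,
\]
where $b$ is locally Lipschitz, invariant under horizontal translations and homogeneous of degree $-1$. It is defined up to the explosion time $\zeta$ of the state. See \cite{CFM} for an account of the theory.

Reparametrize $\{F_t\}_{t<\zeta}$ by half-plane capacity in $\HH$, and let $\PP$ be the law of its Loewner driving function. Let $\QQ$ be the law of the driving function of $\SLE_\kappa$ from $\xi(0)$, killed at the time $T\le\infty$ when its hull first meets $K$. Chen, Fukushima and Suzuki \cite[Theorems 4.2 and 4.3]{CFS} proved that $\PP$ and $\QQ$ are equivalent up to each of a sequence of stopping times increasing to the lifetime, and that no change of measure is needed if $\kappa=6$ and $b=-\bB$. Such local equivalence gives no information on the end of the evolution.

Murayama extended their transformation to general domains \cite{M1}. He showed that a slit of $D_t$ approaches $\xi(t)$ when $\zeta<\infty$ \cite{M2}, and that $\SKLE_{\sqrt6,-\bB}$ explodes almost surely \cite{M3}. In \cite{M3} he also identified the Laplacian-$b$ motion of Lawler \cite{L2} (see also Zhan \cite{Z1}) with the SKLE whose drift is
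\begin{equation}\label{LM}
\bL=-\bB+\frac{6-\kappa}2\,\frac{H'(\xi)}{H(\xi)} .
\end{equation}
Here $H(x)$ is the probability that a Brownian excursion in $\HH$ from $x$ to $\infty$ avoids the slits. Following a comment in \cite[\S4.6]{L2}, he conjectured in \cite[\S3.2]{M3} that for this drift $\zeta=\infty$ a.s.\ if and only if $\kappa\le4$. The value $\kappa=2$ corresponds to loop-erased random walk, whose scaling limit in finitely connected domains is treated in \cite{Z3}.

The purpose of this paper is to remove the stopping times from the theorems of \cite{CFS}. Say that $C_j$ is {\it touched} if $\dist(C_j,\bigcup_{t<\zeta}F_t)=0$, and let $\cA$ be the event that no slit is touched. Theorem \ref{T:equiv} shows that $\PP$ and $\QQ$ are equivalent on $\cA$ for a class of drifts containing $\bL$ and all multiples of $\bB$. For $b=\lambda\bB$, $\lambda\in\RR$, and every $N\ge1$, Theorems \ref{T:phase} and \ref{T:sing} give the following classification.

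\begin{center}
\begin{tabular}{l|l|l}
parameters & $\PP(\cA)$ & relation between the laws\\ \hline
$\kappa<8$, $\lambda>0$ & $1$ & $\PP$ is equivalent to $\QQ(\,\cdot\mid\cA)$\\
$\kappa<8$, $\lambda\le0$, $(\kappa,\lambda)\ne(6,-1)$ & in $(0,1)$ & equivalent on $\cA$, singular on $\cA^c$\\
$(\kappa,\lambda)=(6,-1)$ & in $(0,1)$ & $\PP=\QQ$ (known \cite{CFS,M3})\\
$\kappa\ge8$ & $0$ & singular
\end{tabular}
\end{center}

\noindent
In particular, for $\kappa<8$ the evolution $\SKLE_{\sqrt\kappa,\lambda\bB}$ is non-explosive exactly when $\kappa\le4$ and $\lambda>0$, and it explodes almost surely exactly when $\kappa>4$. For $\kappa\ge8$ and $\lambda>0$ we do not decide whether $\zeta$ is finite. Theorem \ref{T:LM} proves Murayama's conjecture.

Section 2 derives one-dimensional equations attached to a single slit. The potential-theoretic estimates behind them are proved in Section 3. Sections 4 and 5 treat equivalence and singularity, and Section 6 treats the drift \eqref{LM}. Three of our tools are classical: Hadamard's variational formula, the criterion for absolute continuity in terms of the integrated squared drift (cf.\ \cite[Chapter IV]{JS}), and the covering strip of an annulus, which was used for SLE in \cite{Z2,L3}.

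\section{Harmonic measures and processes $X^\pm$ associated with SKLE}

We use the following known results.

\smallskip\noindent
{\bf (F1)} (\cite[Lemma 2.1, Theorem 2.8 and its proof, Theorem 4.1]{CFS}) Let $g^0_t:\HH\setminus F_t\to\HH$ be the hydrodynamically normalized Riemann map. Then $\Phi_t=g_t^0\circ g_t^{-1}$ extends univalently by reflection in $\RR$ and fixes $\infty$. The hull $F_t$ has half-plane capacity $2\tau(t)$, where $d\tau=\Phi_t'(\xi)^2dt$. The Loewner driving function is $U=\Phi_t(\xi)$, and
\begin{gather}
dU=\Phi_t'(\xi)\,(\sqrt\kappa\,dB+\delta\,dt),\qquad
\delta:=b+\bB+\frac{\kappa-6}2\,\frac{\Phi_t''(\xi)}{\Phi_t'(\xi)},\label{dU}\\
\partial_t\Phi_t(z)=\frac{2\Phi_t'(\xi)^2}{\Phi_t(z)-\Phi_t(\xi)}+2\pi\Phi_t'(z)\Psi_{D_t}(z,\xi).\label{dPhi}
\end{gather}

\noindent
{\bf (F2)} (\cite[Theorems 4.6 and 4.8]{M1}) As long as they lie in $D$, Loewner hulls with a continuous driving function are, after reparametrization, generated by \eqref{KL} with a continuous state.

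\smallskip\noindent
{\bf (F3)} (\cite[Theorem 3.2]{M2}) Suppose that for each $\rho>0$ the drift $b$ is bounded on the set of states whose slits are at distance more than $\rho$ from $\xi$. Then a.s.\ on $\{\zeta<\infty\}$ the distance from $\xi(t)$ to the union of the slits of $D_t$ tends to $0$ as $t\uparrow\zeta$.

\smallskip\noindent
{\bf (F4)} (\cite{CFR,CF,M3}) The function $\Psi_D(z,\xi)+1/(\pi(z-\xi))$ extends analytically across $\RR$ and is jointly continuous in $z$ and the state. Both $\bB$ and $\bL$ are admissible drifts.

\medskip
Consider a state $(\xi,D)$. Let $y_k$, $L_k$ and $R_k$ be the height of the $k$th slit, its length and its distance from $\xi$. Let $\vp_k$ be its harmonic measure in $D$, and put
\[
n_k(x)=\partial_y\vp_k(x),\qquad f_k(x)=\int_{-\infty}^xn_k,\qquad m=\sum_kn_k(\xi),\qquad A_{jk}=\int_D\nabla\vp_j\cdot\nabla\vp_k .
\]
Functions of $x\in\RR$ written without an argument are evaluated at $\xi$. The number $A_{jk}$ is the flux of $\vp_j$ out of $C_k$. The matrix $A$ is positive definite, $A_{jk}\le0$ for $j\ne k$, and $\sum_kA_{jk}=\int_\RR n_j$. Let $P_D(z,x)$ be the ordinary Poisson kernel, let $\omega_D$ be the harmonic measure of $(-\infty,\xi)$ in $D$, and set
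\[
\beta=\partial_y(\omega_\HH-\omega_D)(\xi)\in[0,m].
\]
The function $H$ in \eqref{LM} is the normal derivative on $\RR$ of $\Im z-\sum_ky_k\vp_k$.

\begin{lem}\label{L:static}
{\rm(i)} $m\ge\min(L_k,R_k)/(4\pi R_k^2)$ and $\lim_{a\to\infty}a\sum_l\vp_l(ia)\ge L_k/\pi$.

\noindent{\rm(ii)} The value $P_k^*(x)$ of $\Im\Psi_D(\cdot,x)$ on $C_k$ equals $\sum_l(A^{-1})_{kl}n_l(x)$ and is at most $(y_k\int_\RR n_k)^{-1}$. The numbers $p_k=\sum_l(A^{-1})_{kl}f_l(\xi)$ lie in $[0,1]$.

\noindent{\rm(iii)} $\bB=2\pi(\sum_kp_kn_k-\beta)$. In particular $|\bB|\le2\pi m$.
\end{lem}

\pf (i) The Green potential in $\HH$ of length measure on the whole line $\{\Im z=y_k\}$ is $\min(\Im z,y_k)$. So the potential of length measure on $C_k$ is at most $y_k\sum_l\vp_l$. Comparison at $\infty$ gives the second claim. Comparison at $\xi$ gives $m\ge\pi^{-1}\int_{C_k}|w-\xi|^{-2}|dw|$, and hence the first.

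(ii) The function $\Im\Psi_D=P_D+\sum_kP_k^*\vp_k$ has no flux out of any slit, while the flux of $P_D(\cdot,x)$ out of $C_k$ is $-n_k(x)$. This gives the formula for $P_k^*$. It follows that $\int_\RR P_k^*=1$ and $p_k=\int_{-\infty}^\xi P_k^*\in[0,1]$. The function $u=\sum_l(A^{-1})_{kl}\vp_l$, like $\Im z$, is constant on every slit and has no flux out of those other than $C_k$. By the maximum principle, $0\le u\le(A^{-1})_{kk}\Im z/y_k$. So $A^{-1}$ has non-negative entries and $P_k^*\le(A^{-1})_{kk}/y_k$. Finally $(A^{-1})_{kk}\int n_k\le\sum_l(A^{-1})_{kl}\int n_l=1$.

(iii) The regular part of $\Psi_D(\cdot,\xi)$ vanishes at $\infty$. Integrating its derivative along $(-\infty,\xi)$ gives
\[
\frac{\bB}{2\pi}=\int_{-\infty}^\xi\partial_y(P_D-P_\HH)(x,\xi)\,dx+\sum_kP_k^*f_k .
\]
The integral is $-\beta$ by the symmetry of the Green function. The sum is $\sum_kp_kn_k$ by the symmetry of $A$. \qed

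We now evaluate these quantities at $(\xi(t),D_t)$.

\begin{lem}\label{L:evol}
We have $dA_{jk}=2\pi n_jn_k\,dt$ and
\begin{equation}\label{df}
d\big(f_j(\xi)\big)=n_j\,d\xi+\Big(\frac{\kappa-4}2\,n_j'+2\pi n_j\sum_kp_kn_k\Big)dt .
\end{equation}
\end{lem}

\pf Let $\vp^t_j=\vp_j\circ g_t$ be the harmonic measure of $C_j$ in $D\setminus F_t$. For $t<t'$ the functions
\[
\vp_j^t-\vp_j^{t'}\qquad\hbox{and}\qquad\Im g_t-\Im g_{t'}-\sum_k(y_k(t)-y_k(t'))\vp_k^{t'}
\]
are bounded and harmonic in $D\setminus F_{t'}$. Their boundary values vanish except on $F_{t'}\setminus F_t$, where they are $\vp_j^t$ and $\Im g_t$. As $t'-t\to0$, the set $g_t(F_{t'}\setminus F_t)$ shrinks to $\xi(t)$ locally uniformly in $t$, by (F1) and the same property of Loewner hulls. So the ratio of the boundary values, and hence of the two functions, is $n_j(1+o(1))$. By \eqref{KL},
\[
\partial_t\vp_j^t=-2\pi n_j\,P_{D_t}(g_t,\xi).
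\]
Taking the flux out of $C_k$ gives the first claim.

Near $\RR$ we have $\vp_j=\Im f_j$, with $f_j$ continued analytically. So the last display and \eqref{KL} give
\[
\partial_tf_j(x)=2\pi\big(n_j(x)-n_j(\xi)\big)\Psi_{D_t}(x,\xi)+2\pi n_j(\xi)\sum_kP_k^*(\xi)f_k(x).
\]
Indeed, after integration in $t$ both sides are analytic near $\RR$, have the same imaginary part and vanish at $-\infty$. By (F4) the right side is jointly continuous, and at $x=\xi$ it equals $-2n_j'+2\pi n_j\sum_kp_kn_k$. The generalized It\^o formula \cite[Remark 2.9]{CFS} now yields \eqref{df}. \qed

Constants $C_N$ depend only on $N$. Other constants, including those in $O(\cdot)$, may also depend on $\kappa$, $b$ and the initial domain, and they are not random.

\begin{lem}\label{L:apriori}
{\rm(i)} $C_j$ is touched if and only if $\int_0^\zeta n_j^2\,dt=\infty$.

\noindent{\rm(ii)} For $j\ne k$ we have $|A_{jk}|\le C$ and $\int_0^\zeta n_jn_k\,dt\le C$.

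\noindent{\rm(iii)} $L_k\le C$ and $0\le-d(y_k^2)/dt\le4\pi/\int_\RR n_k\le C$.

\noindent{\rm(iv)} $|\tau(t)-t|\le C$.
\end{lem}

\pf (i) The number $A_{jj}$ is the Dirichlet integral of $\vp_j^t$. Let $\eta=\dist(F_t,C_j)$. If $\eta$ stays bounded below, Dirichlet's principle bounds $A_{jj}$. Conversely, take a point of $C_j$ nearest to $F_t$. Every circle about it with radius between $\eta$ and $L_j(0)/2$ meets both $C_j$ and $\RR\cup F_t$. Hence $2\pi A_{jj}\ge\log(L_j(0)/2\eta)$. Now use Lemma \ref{L:evol}.

(ii) $A_{jk}$ is non-positive and has derivative $2\pi n_jn_k\ge0$.

(iii) The limit in Lemma \ref{L:static}(i) is non-increasing in $t$ by domain monotonicity, which bounds $L_k$. Also $\dot y_k=-2\pi P_k^*$, and $\int n_k=\sum_lA_{kl}$ is increasing in $t$.

(iv) The bounded harmonic function $\Im g_t-\Im g_t^0$ vanishes on $\partial(\HH\setminus F_t)$ and is bounded by $\max_ky_k(0)$ on $K$. So its modulus is at most $C\sum_k\vp_k^0$. Compare the coefficients at $\infty$. \qed

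Part (ii) is what allows us to study one slit at a time. Fix $j$, drop the index from $n_j,y_j,L_j,R_j$, and put
\begin{gather*}
\wt m=m-n,\qquad r=\frac\pi2A_{jj},\qquad X^-=\pi\int_{-\infty}^\xi n_j,\qquad X^+=\pi\int_\xi^\infty n_j,\\
X=\min(X^-,X^+),\qquad Y=\frac{X^--X^+}2,\qquad q=\frac Yr .
\end{gather*}
Since $X^-+X^+=2r+\pi\sum_{k\ne j}A_{jk}$, we have $|q|<1$ and $0<X=r-|Y|+O(1)$. The next proposition is proved in Section 3.

\begin{prop}\label{P:est}
{\rm(i)} $|\Phi_t''(\xi)/\Phi_t'(\xi)|\le C_Nm$ and $|H'/H|\le C_Nm$. If $mR\ge\eps$, then $|n'|\le C_\eps mn$.

\noindent{\rm(ii)} There is a constant $M$ such that $n'\ge-Cmn$ whenever $r\ge M$ and $Y\le0$.

\noindent{\rm(iii)} If moreover $X\ge M$, there is $\chi\in(0,1)$ with $\chi\le Cre^{-X}$ and $1-\chi\le Ce^X/r$ such that, with $E=\wt m/n+e^{-X}+1/r$,
\[
\frac{2\beta}n=1-\chi+O(E),\qquad\frac{n'}{\pi n^2}=\chi+O(E),\qquad
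\frac{H'}{\pi nH}=\chi-1+O\big(E+e^{-|Y|}+\sqrt{\wt m/n}\,\big).
\]
{\rm(iv)} $L\sim2yr/\pi$ as $r\to\infty$. If $r\to\infty$ with $|q|\le1-c$, then $|n-1/y|\le\wt m+o(1/y)$, the point $\xi$ lies below the slit, and its distances to the two endpoints, divided by $y$, tend to infinity.
\end{prop}

We shall consider drifts satisfying

\medskip\noindent{\bf (M)}\quad $|b|\le Cm$ for all states.

\medskip\noindent
Both $\lambda\bB$ and $\bL$ satisfy (M). Since $m\le C/\min_kR_k$, (M) implies the hypothesis of (F3).

We have $dr=\pi^2n^2dt$, and we use $r$ as a new time. It runs up to $r_*=r(\zeta-)$, and $C_j$ is touched exactly when $r_*=\infty$. On an extended probability space there is a Brownian motion $W$ in this time with $dW=\pi n\,dB$ before $r_*$. The symbol $V$ stands for a continuous adapted process, which may change from line to line, with $|dV|\le Cn\wt m\,dt$, or equivalently $|dV|\le C(\wt m/n)\,dr$. By Lemma \ref{L:apriori}(ii), {\it the total variation of $V$ is bounded by a constant}. Note that $d|Y|=dr-dX+dV$.

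\begin{thm}\label{T:SDE}
Assume {\rm(M)}. The following hold while $r\ge M$ and $Y\le0$. They also hold for $Y\ge0$, with $(W,q)$ replaced by $(-W,-q)$. In the equations, $dX$ means $dX^-$ in the first case and $dX^+$ in the second.

\noindent{\rm(i)} If $\kappa\le4$, or while $mR\ge\eps$, we have $dX\le\sqrt\kappa\,dW+C_\eps\,dr+dV$. While $X\ge M$, we have $dX=\sqrt\kappa\,dW+O(1)\,dr+dV$.

\noindent{\rm(ii)} If $b=\lambda\bB$, then while $X\ge M$,
\begin{align}
dX&=\sqrt\kappa\,dW+\Big[-\lambda(1-\chi)+\frac{\kappa-4}2\chi+(1+\lambda)(1+q)+O(e^{-X}+r^{-1})\Big]dr+dV,\label{dX}\\
r\,dq&=\sqrt\kappa\,dW+\Big[\lambda q+\Big(\lambda+\frac{\kappa-4}2\Big)\chi+O(e^{-X}+r^{-1})\Big]dr+dV.\label{dq}
\end{align}
{\rm(iii)} If $b=\bL$, then while $X\ge M$,
\begin{equation}\label{dXLM}
dX=\sqrt\kappa\,dW+\Big[\frac{\kappa-4}2+O\big(e^{-X}+e^{-|Y|}+r^{-1}+\sqrt{\wt m/n}\,\big)\Big]dr+dV .
\end{equation}
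\end{thm}

\pf Since $A_{jj}p_j=f_j+O(1)$, we have $2\sum_kp_kn_k/n=1+q+O(1/r+\wt m/n)$. By \eqref{df},
\[
dX^-=\sqrt\kappa\,dW+\Big[\frac b{\pi n}+\frac{\kappa-4}2\,\frac{n'}{\pi n^2}+1+q+O(1/r)\Big]dr+dV .
\]
By Lemma \ref{L:static}(iii), $\bB/(\pi n)=1+q-2\beta/n+O(1/r+\wt m/n)$. Insert Proposition \ref{P:est}, and use $r\,dq=dX^--(1+q)dr+dV$. The case $Y\ge0$ follows by reflection in a vertical line. \qed

\section{Proof of Proposition \ref{P:est}}

Take $\xi=0$, and write $B_\rho=\{z\in\HH:|z|<\rho\}$, $S_\rho=\HH\cap\partial B_\rho$ and $c_0=1/(1000N)$. In this section $D$ denotes the current slit domain. The first lemma says that $1/m$ plays the role of the distance to the slits, although small slits may be much closer.

\begin{lem}\label{L:local}
Let $\rho\le c_0/m$. All functions below vanish continuously on $\RR$.

\noindent{\rm(a)} There is $\rho'\in[\rho/2,\rho]$ such that $S_{\rho'}$ misses the slits and every harmonic $v\ge0$ on $D$ satisfies $v\le C_N\rho\,v_y(0)$ on $S_{\rho'}$.

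\noindent{\rm(b)} Suppose $S_\rho$ misses the slits. Let $u$ be harmonic on $B_\rho\cap D$, with $|u|\le\Lambda|z|$ there and $|u|\le\alpha$ on $S_\rho$. Then
\[
|u_{xy}(0)|\le C_N(\alpha\rho^{-2}+\Lambda\mu),\qquad\mu:=\sum_{k:\,C_k\subset B_\rho}n_k .
\]
{\rm(c)} Let $v\ge0$ be harmonic on $D$. Suppose $\sup_{B_a\cap D}v\le\sup_{S_a}v$ for every $a<\rho$ such that $S_a$ misses the slits. Then $|v_{xy}(0)|\le C_Nv_y(0)/\rho$.
\end{lem}

\pf By Lemma \ref{L:static}(i), a slit with $R_k\le2\rho$ has $L_k\le8\pi c_0R_k$.

(a) These slits have total length less than $\rho/10$. So some $S_{\rho'}$ is at distance at least $\rho/C_N$ from all slits. By the boundary Harnack inequality, there is $\Lambda$ with $\Lambda\Im z\le v\le C_N\Lambda\Im z$ on $S_{\rho'}$. Then $v\ge\Lambda(\Im z-\rho'\sum_k\vp_k)$ in $B_{\rho'}\cap D$. Hence $v_y(0)\ge\Lambda(1-\rho'm)\ge\Lambda/2$.

(b) The function $u(z)-u(-\bar z)=2u_{xy}(0)xy+O(|z|^3)$ is harmonic in the right quarter of the disc, away from the slits and their mirror images. It vanishes on the two straight sides. Its modulus is at most $2\alpha$ on the arc, and at most $4\Lambda R_k$ at $C_k$ and at its mirror image. Brownian motion from a point $z$ near $0$ reaches $S_a$ inside the quadrant with probability at most $C|z|^2/a^2$. The harmonic measure of $C_k$ in $B_\rho\setminus C_k$ has normal derivative at most $\mu$ at $0$, so it is at most $CR_k\mu$ on $S_{R_k/2}$. Thus the arc contributes at most $C\alpha|z|^2/\rho^2$. Each slit contributes at most $C\Lambda R_k\cdot|z|^2R_k^{-2}\cdot R_k\mu=C\Lambda\mu|z|^2$.

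(c) Applying (a) at all smaller scales gives $v\le C_Nv_y(0)|z|$ on $B_{\rho/2}\cap D$. Apply (b) with a radius in $(\rho/4,\rho/2)$, and use $\mu\le m\le c_0/\rho$. \qed

\noindent{\bf Proof of (i).} Apply Lemma \ref{L:local}(c) with $\rho=c_0/m$ to $\Im\Phi_t$ and to $\Im z-\sum_ky_k\vp_k$, and with $\rho=\min(c_0/m,R)$ to $\vp_j$. The last two functions vanish on the slits in question, so the hypothesis holds for them. It holds for $\Im\Phi_t$ because the reflected map is univalent and fixes $\infty$. It therefore maps points inside a circle to points inside the image of that circle. \qed

\noindent{\bf The domain with one slit.} Let $\vp^\circ$, $n^\circ$ and $\beta^\circ$ be the quantities belonging to $\HH\setminus C_j$, and let $\psi=\sum_{k\ne j}\vp_k$. By the maximum principle,
\begin{equation}\label{compare}
0\le\vp^\circ-\vp_j\le\psi,\qquad0\le n^\circ-n\le\wt m,\qquad|\beta-\beta^\circ|\le\wt m .
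\end{equation}
By Dirichlet's principle, $\int_\RR n^\circ\le A_{jj}$. Hence $\int_\RR(n^\circ-n_j)\le\sum_{k\ne j}|A_{jk}|\le C$.

Map $\HH\setminus C_j$ conformally onto the cylinder $\{0<\Im w<\pi\}/2h\ZZ$, with $\Im w=\pi\vp^\circ$ and $\infty\mapsto0$. Let $w_0\in(0,2h)$ be the image of $\xi$. Then
\begin{equation}\label{w0}
h=\frac\pi2\int_\RR n^\circ=r+O(1),\qquad w_0=\pi\int_{-\infty}^\xi n^\circ=X^-+O(1).
\end{equation}
The inverse map is
\begin{equation}\label{zw}
z(w)=\frac y\pi\big(w-hZ(w)\big)+\hbox{const},\qquad Z(w)=\lim_{l\to\infty}\sum_{|k|\le l}\coth\frac{w-2kh}2 .
\end{equation}
To see this, note that $Z$ is real on both boundary lines and $Z(w+2h)=Z(w)+2$. For a suitable real $a$, the function $z-yw/\pi+aZ$ has no pole, and its imaginary part is periodic with zero boundary values. So it is constant, and the periodicity of $z$ determines $a$.

The harmonic measure of $(-\infty,0)$ in the strip has normal derivative $(\coth(w/2)-1)/2\pi$ on $\RR\setminus\{0\}$. Summing its translates gives the harmonic measure of $(0,w_0)$ in the cylinder. Also $\pi\omega_\HH=\arg(z(w)-z(w_0))$. With all derivatives of $z$ taken at $w_0$, we obtain
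\begin{equation}\label{model}
n^\circ=\frac1{\pi z'},\qquad\frac{(n^\circ)'}{\pi(n^\circ)^2}=-\frac{z''}{z'},\qquad\frac{2\beta^\circ}{n^\circ}=Z(w_0)+\frac{z''}{z'} .
\end{equation}

\noindent{\bf Proof of (iv).} For $1\le\Re w\le2h-1$, both $Z-1$ and $Z'$ are $O(e^{-\Re w}+e^{\Re w-2h})$. On the upper boundary, $Z(x+i\pi)$ is increasing and takes the values $0,1,2$ at $x=0,h,2h$. So the range of $x-hZ(x+i\pi)$ lies in $[-h,h]$. Taking $x=\log h$ and $x=2h-\log h$ shows that it comes within $O(\log h)$ of both ends. This gives $L\sim2yr/\pi$. If $|q|\le1-c$, then $w_0-hZ(w_0)=Y+O(1)$ and $\pi z'(w_0)/y\to1$. The other claims follow from \eqref{compare} and \eqref{model}. \qed

\noindent{\bf Proof of (ii).} By (i), it suffices to show that $n'>0$ when $mR$ is small. By (iv) we may assume $y\le L$, and Lemma \ref{L:static}(i) gives $L\le4\pi mR^2$. So the slit lies in a half-disc of radius much smaller than $R$ about $R$ or $-R$. In the second case $X^+\le C$, by comparison with the harmonic measure of the half-disc. This is excluded by $r\ge M$ and $Y\le0$.

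Rescale so that $R=1$, and consider a sequence of such states with $m\to0$. By Lemma \ref{L:static}(i), along a subsequence each slit either escapes to $\infty$ or shrinks to a point of $\overline\HH$, and $C_j$ shrinks to $1$. Let $\Sigma$ be the set of limit points, and let $v$ be the multiple of $\vp_j$ that equals $1$ at a fixed point of $\HH\setminus\Sigma$. By Harnack's inequality and reflection, a further subsequence of $v$ converges smoothly on compact subsets of $\overline\HH\setminus\Sigma$.

Put $P(z)=\Im z/|z-1|^2$, and let $S$ be any small semicircle about $1$. We have $v\le C_SP$ on $S$. Since $v$ vanishes on the other slits, the same bound holds outside $S$. So the limit has removable singularities on $\Sigma\setminus\{1\}$ and vanishes at $\infty$, and it equals $aP$ for some $a>0$.

Choose $\rho<1/2$ with $\overline{S_\rho}\cap\Sigma=\emptyset$, and apply Lemma \ref{L:local}(b) to $u=v-aP$. Here $\alpha\to0$, $\mu\le m\to0$ and $\Lambda$ is bounded. Thus $v_{xy}(0)\to aP_{xy}(0)=2a>0$, as required. \qed

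\noindent{\bf Proof of the first two formulas in (iii).} Put $\chi=2he^{-w_0}/(1+2he^{-w_0})$. The bounds on $\chi$ and $1-\chi$ follow from \eqref{w0}. Since $w_0\le h+O(1)$, differentiating \eqref{zw} gives
\begin{equation}\label{chi}
-z''/z'=\chi+O(e^{-X}+1/r),\qquad Z(w_0)=1+O(e^{-X}).
\end{equation}
Koebe's theorem on the disc $|w-w_0|<\pi$ gives $R\ge1/(4n^\circ)\ge1/(4m)$. So if $\wt m>n$, all three formulas follow from (i) and $\beta\le m$.

Assume from now on that $\wt m\le n$. The formula for $\beta$ follows from \eqref{compare}, \eqref{model} and \eqref{chi}. Let $\rho'$ be the radius given by Lemma \ref{L:local}(a) for $\rho=c_0/m$. The function $u=\vp^\circ-\vp_j$ satisfies $u\le\psi\le C\rho'\wt m$ on $S_{\rho'}$ and $0\le u\le\vp^\circ\le Cn^\circ|z|$ in $B_{\rho'}$. By Lemma \ref{L:local}(b), $|n'-(n^\circ)'|\le Cn\wt m$. This gives the formula for $n'$. \qed

For the last formula, regard $v=\Im z-\sum_ky_k\vp_k$ as a function on the cylinder. It is positive and harmonic away from the images $O_k$ of the other slits. It vanishes on the $O_k$ and on the boundary, except for a pole at $w=0$.

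\begin{lem}\label{L:decay}
There are a number $v_0>0$ and a horizontal circle $\Gamma$, at distance at least $c$ from the boundary of the cylinder, such that for $C\le\Re w\le h$
\[
v(w)\le Cv_0e^{-\Re w}\sin\Im w,\qquad\hbox{and}\qquad v(w)\ge cv_0e^{-\Re w}\ \hbox{ if }w\in\Gamma .
\]
\end{lem}

\pf The harmonic measure of $O_k$ in the cylinder is at most $\psi$. So its flux through the upper boundary is at most $\sum_{l\ne j}|A_{jl}|\le C$. Take a point of the upper boundary at distance $a\le\min(\pi,{\rm diam}\,O_k)$ from $O_k$. The normal derivative of this harmonic measure there is at least $c/a$, by the standard lower bound for the probability of hitting a continuum (cf.\ \cite[Chapter 3]{L1}). Integrating along the boundary shows that $O_k$ has bounded diameter, and that this diameter is at most $C$ times the distance from $O_k$ to the upper boundary.

There are fewer than $N$ of these sets. So for some $\eta\in[c,1]$ the band $\{\eta/2<\pi-\Im w<2\eta\}$ meets none of them. Let $\Gamma=\{\Im w=\pi-\eta\}$ and $v_0=v(i(\pi-\eta))$. By Harnack's inequality, $v$ changes by a bounded factor over bounded distances along $\Gamma$.

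Cover the pole and the $O_k$ by at most $N$ vertical strips of bounded width. On a vertical section at distance at least $1$ from these strips, $v$ is comparable to its value on $\Gamma$ times $\sin\Im w$. Choose one such section at a bounded distance on each side of the pole. Between them the maximum principle gives $v\le Cv_0(e^{-\Re w}+e^{\Re w-2h})\sin\Im w$, which is the upper bound.

For the lower bound, move to the right along $\Gamma$. In a gap $x_1<\Re w<x_2$ between the strips, compare $v$ with a multiple of $\sinh(x_2-\Re w)\sin\Im w$. Use Harnack's inequality to cross the strips, their unit neighborhoods and any short gaps. Apart from the exponential decay, a bounded factor is lost a bounded number of times. \qed

\noindent{\bf Proof of the last formula in (iii).} Divide $v$ by $v_0e^{-w_0}$. Derivatives of $v$ now refer to the variable $w$, at $w_0$. By \eqref{model},
\begin{equation}\label{Hw}
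H'/H=\pi n^\circ\big(-z''/z'+v_{xy}/v_y\big).
\end{equation}
Let $d=\min\{X,\,|Y|,\,\frac12\log(n/\wt m)\}-C$. If $d$ is less than a large constant, the formula follows from (i). Otherwise Lemma \ref{L:decay} applies throughout the rectangle $|\Re w-w_0|\le d$.

Let $\wt v$ be the harmonic function in this rectangle with the same boundary values as $v$. Then
\[
v\le\wt v\le Ce^{w_0-\Re w}\sin\Im w,\qquad0\le\wt v-v\le Ce^d\psi .
\]
The lower bound on $\Gamma$ gives $\wt v_y\ge c$. With $x=\Re w-w_0$, expand
\[
\wt v=\sum_{l\ge1}\frac{a_l\sinh l(d-x)+a_l'\sinh l(d+x)}{\sinh2ld}\,\sin(l\Im w),\qquad|a_l|\le Ce^d,\quad|a_l'|\le Ce^{-d}.
\]
This gives $\wt v_{xy}+\wt v_y=O(e^{-d})$.

Next, $|\wt v_y-v_y|\le Ce^d\wt m/n$. Lemma \ref{L:local}(b), applied to $\wt v-v$ in the $z$-plane just as to $\vp^\circ-\vp_j$ above, gives the same bound for $|\wt v_{xy}-v_{xy}|$. Since $e^d\wt m/n\le e^{-d}$, we get $v_{xy}/v_y=-1+O(e^{-d})$. Now \eqref{Hw} and \eqref{chi} complete the proof. \qed

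\section{Global relations between $\SKLE_{\sqrt\kappa,b}$ and SLE}

Both $\PP$ and $\QQ$ are laws on continuous driving functions with a lifetime, whose hulls lie in $D$. By (F2), such a function determines the state, $\zeta$, the event $\cA$ and
\[
I=\int_0^\zeta\delta^2\,dt .
\]
Define $\wt B$ by $dU=\sqrt\kappa\,\Phi_t'(\xi)\,d\wt B$.

\begin{thm}\label{T:equiv}
{\rm(i)} For every drift $b$, the laws $\PP$ and $\QQ$ are mutually singular on $\{I=\infty\}$ and equivalent on $\{I<\infty\}$, where
\[
\frac{d\PP}{d\QQ}=\exp\Big(\frac1{\sqrt\kappa}\int_0^\zeta\delta\,d\wt B-\frac I{2\kappa}\Big).
\]
{\rm(ii)} Under {\rm(M)} we have $\cA\subset\{I<\infty\}$, so the laws are equivalent on $\cA$. Consequently:
\begin{itemize}
\item If $\kappa\le4$, then $\PP$-a.s.\ on $\cA$ we have $\zeta=\infty$, and the hulls form a simple curve tending to $\infty$.
\item If $4<\kappa<8$, then $\PP$-a.s.\ on $\cA$ we have $\zeta<\infty$, and the generating curve extends continuously to time $\zeta$, when it disconnects a slit from $\infty$.
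\item If $\kappa\ge8$, then $\PP(\cA)=\QQ(\cA)=0$.
\end{itemize}
\end{thm}

\pf (i) Exhaust the state space by relatively compact open sets. Let $\sigma_l$ be the minimum of $l$ and the exit time from the $l$th set. These times increase to the lifetime, under $\PP$ by definition and under $\QQ$ by (F2). By Proposition \ref{P:est}(i), $\delta$ is bounded up to $\sigma_l$. So by \eqref{dU} and Girsanov's theorem the laws are equivalent up to $\sigma_l$, as in \cite[Theorem 4.3]{CFS}. The density $Z_l$ is the above exponential stopped at $\sigma_l$.

A continuous exponential local martingale has a positive limit if the quadratic variation of its logarithm is finite, and tends to $0$ otherwise. Apply this to $Z_l$ under $\QQ$ and to $1/Z_l$ under $\PP$. On $\{I<\infty\}$ the limit $Z_\infty$ lies in $(0,\infty)$ under both laws. On $\{I=\infty\}$ it is $0$ under $\QQ$ and $\infty$ under $\PP$. The Lebesgue decomposition $\PP=Z_\infty\QQ+\PP(\,\cdot\cap\{Z_\infty=\infty\})$ gives (i).

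(ii) By Lemma \ref{L:static}(iii) and Proposition \ref{P:est}(i), $|\delta|\le Cm$ with $C$ independent of the initial state. By Lemma \ref{L:evol},
\begin{equation}\label{energy}
I\le C\int_0^\zeta m^2dt=\frac C{2\pi}\sum_{k,l}\big(A_{kl}(\zeta-)-A_{kl}(0)\big).
\end{equation}
This is finite on $\cA$ by Lemma \ref{L:apriori}(i). The remaining statements hold under $\QQ$, by the properties of SLE listed in Section 1 and Lemma \ref{L:apriori}(iv). \qed

\begin{lem}\label{L:swallow}
Assume {\rm(M)} and $4<\kappa<8$. There is $\eps>0$ such that, a.s.\ on $\{r_*=\infty\}$, we have $mR>\eps$ at all times close enough to $\zeta$.
\end{lem}

\pf By the strong Markov property and L\'evy's zero-one law, it suffices to bound $\PP(\cA)$ from below, uniformly over initial states with $\xi=0$, $R=1$ and $m\le\eps$.

Let $z_k$ be the point of $C_k$ nearest to $0$. For the full SLE curve, the probability that $\dist(z,\gamma)\le\rho$ tends to $0$ with $\rho$. By compactness this is uniform over $z\in\overline\HH$ with $|z|=1$. By scaling we can therefore choose $\rho<1/2$ and $a>2$, depending only on $\kappa$ and $N$, such that the following has probability at least $1/2$: the curve misses all the discs $\{|z-z_k|\le\rho R_k\}$, and its hull contains $B_2$ before the curve reaches radius $a$.

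If $\eps$ is small, Lemma \ref{L:static}(i) shows that each slit with $R_k\le2a$ lies in $\{|z-z_k|\le\rho R_k/2\}$. So $\QQ(G)\ge1/2$, where $G$ is the event that all hulls before the lifetime lie in $B_a$ and miss the discs.

Take radial cut-off functions for the discs with $R_k\le2a$ and for the annulus $a<|z|<2a$, and let $\theta$ be their maximum. Then $\theta=1$ on $K$, the Dirichlet integral of $\theta$ is at most $C_N$, and on $G$ the function $\theta$ vanishes on the hulls. Use $\min(\theta,\sum_k\vp_k^0)$ as a test function for the Dirichlet integral $\sum_{k,l}A_{kl}(t)$ of $\sum_k\vp^t_k$. It shows that on $G$ the sum in \eqref{energy} is at most $C_N$. So $G\subset\cA\cap\{I\le C_1\}$, with $C_1$ independent of the initial state.

Stop when $\int\delta^2dt$ reaches $C_1+1$. The stopped density of $\QQ$ with respect to $\PP$ has second moment at most $e^{(C_1+1)/\kappa}$. By the Cauchy-Schwarz inequality, $\PP(G)\ge e^{-(C_1+1)/\kappa}/4$. \qed

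We shall use L\'evy's zero-one law several more times, in the following form. Let $\sigma_i\uparrow\infty$ be stopping times for the time $r$. Suppose that on $\{\sigma_i<\infty\}$ the event $G_i$ has conditional probability at least $c>0$ given the past at $\sigma_i$. Then a.s.\ on the event that all $\sigma_i$ are finite, infinitely many $G_i$ occur.

\begin{prop}\label{P:Xinf}
Assume {\rm(M)} and $\kappa<8$. Then $X\to\infty$ a.s.\ on $\{r_*=\infty\}$.
\end{prop}

\pf By Theorem \ref{T:SDE}(i) and Lemma \ref{L:swallow}, on this event we eventually have $dX\le\pm\sqrt\kappa\,dW+C\,dr+dV$. Fix $a>0$. Consider successive times $\sigma_i$, at least one unit apart, at which $X\le a$. By symmetry let $X=X^-$ at $\sigma_i$. While $X^-$ remains the smaller of $X^\pm$ and $u\le1$,
\[
X^-(\sigma_i+u)\le a+C+\sqrt\kappa\,(W_{\sigma_i+u}-W_{\sigma_i}).
\]
With a fixed positive probability, the last term stays below $1$ on $[0,1]$ and ends below $-a-C$. For large $\sigma_i$, the process $X^-$ would then remain the smaller one and become negative, which is impossible. So there are only finitely many $\sigma_i$. \qed

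\begin{lem}\label{L:exp}
Let $\theta>0$ and $\mu<\kappa\theta/2$. Almost surely on the event that $r_*=\infty$ and that eventually $Y<0$ and $dX\le\sqrt\kappa\,dW+\mu\,dr+dV$, we have $\int^\infty e^{-\theta X}dr<\infty$.
\end{lem}

\pf By It\^o's formula, eventually
\[
de^{-\theta X}\ge-\theta\sqrt\kappa\,e^{-\theta X}dW+\theta(\kappa\theta/2-\mu)e^{-\theta X}dr-\theta|dV| .
\]
Since $0<e^{-\theta X}<1$, the local martingale term is bounded above, so it converges. The integral of the second term is then finite. \qed

\begin{prop}\label{P:q}
Let $b=\lambda\bB$ and $\kappa>0$, and let ${\cal G}=\{r_*=\infty,\ X\to\infty\}$.

\noindent{\rm(i)} If $\lambda>0$, then $\PP({\cal G})=0$.

\noindent{\rm(ii)} If $\lambda<0$, then $q\to0$ a.s.\ on $\cal G$.

\noindent{\rm(iii)} If $\lambda=0$, then a.s.\ on $\cal G$ the process $q$ has a limit in $(-1,1)$. Each given value of the limit has probability zero.
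\end{prop}

\pf We work on $\cal G$.

{\it Step 1: $q$ converges.} The integral $\int^\infty r^{-1}(\sqrt\kappa\,dW+dV)$ converges. While $q$ stays in a compact subset of $(-1,1)$, we have $X\ge cr$, and \eqref{dq} becomes
\begin{equation}\label{dq2}
r\,dq=\sqrt\kappa\,dW+[\lambda q+O(1/r)]\,dr+dV .
\end{equation}
Hence at late times $q$ cannot cross a given compact interval of $(-1,1)\setminus\{0\}$ against the direction of $\lambda q$. If $\lambda=0$, it cannot cross it at all. So $q$ has a limit $q_\infty\in[-1,1]$. By \eqref{dq2}, $q_\infty\in\{-1,0,1\}$ if $\lambda\ne0$.

{\it Step 2: a given interior limit has probability zero if $\lambda\ge0$.} Fix $\ell\in(-1,1)$, with $\ell=0$ if $\lambda>0$. On $\{q_\infty=\ell\}$, integrating $d(r^{-\lambda}q)$ by means of \eqref{dq2} gives
\[
\ell-r^{-\lambda}q(r)-\sqrt\kappa\int_r^\infty u^{-1-\lambda}dW_u=O(r^{-1-\lambda}).
\]
The integral is independent of the past at time $r$, and is Gaussian with standard deviation of order $r^{-1/2-\lambda}$. So the probability that $r<r_*$ and the left side has modulus at most $r^{-3/4-\lambda}$ is $O(r^{-1/4})$. By Fatou's lemma, $\PP({\cal G},\,q_\infty=\ell)=0$.

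It remains to exclude $q_\infty=\pm1$. By symmetry suppose $q_\infty=-1$, so that $X=o(r)$. The drift in \eqref{dX} is then
\begin{equation}\label{edge}
-\lambda(1-\chi)+\frac{\kappa-4}2\,\chi+o(1).
\end{equation}
Fix $\theta$ with $(\kappa-4)^+/\kappa<\theta<1$, and with $\theta<1/2$ if $\kappa<4$.

{\it Step 3: the case $\lambda\ge0$.} Here \eqref{edge} is at most $(\kappa-4)^+/2+o(1)$, so $\int^\infty e^{-\theta X}dr<\infty$ by Lemma \ref{L:exp}. Since $\chi\le\chi^\theta\le Cr^\theta e^{-\theta X}$,
\[
\int_r^\infty\chi\,\frac{du}u=o(r^{\theta-1}),\qquad\int_r^\infty e^{-X}\frac{du}u=o(r^{-1}).
\]
If $\lambda>0$, then \eqref{dq} shows that $\int^\infty\lambda q\,dr/r$ converges, which contradicts $q\to-1$. If $\lambda=0$, the $\chi$-term in \eqref{dq} is non-negative for $\kappa\ge4$, and contributes $o(r^{-1/2})$ for $\kappa<4$. In both cases, for all large $r$,
\[
0>-1-q(r)\ge\sqrt\kappa\int_r^\infty\frac{dW_u}u-o(r^{-1/2}).
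\]
As a function of $1/r$ the integral is a Brownian motion. So this contradicts the law of the iterated logarithm.

{\it Step 4: the case $\lambda<0$.} There is a constant $a_0$ such that eventually \eqref{edge} is at least $-C$, and at least $|\lambda|/2$ when $X\ge\log r+a_0$. Fix $a>0$, and suppose that $X\ge\log r-a$ at arbitrarily late times $\sigma$. For any constant $a'$, the event
\[
\sqrt\kappa\,(W_{\sigma+u}-W_\sigma)\ge a'-|\lambda|u/4\quad\hbox{for all }u\ge1
\]
has a fixed positive probability. So it occurs at arbitrarily late such times. If $a'$ is large, $X$ is then above $\log r+a_0$ at time $\sigma+1$, stays above this level, and grows linearly. This contradicts $X=o(r)$.

Hence $X-\log r\to-\infty$, so $\chi\to1$ and \eqref{edge} tends to $(\kappa-4)/2$. Lemma \ref{L:exp} gives $\int^\infty e^{-\theta X}dr<\infty$. This is impossible, since eventually $e^{-\theta X}\ge r^{-\theta}$. \qed

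\begin{lem}\label{L:explode}
Assume {\rm(M)}, and let $C_j$ be a lowest slit of $D$. Suppose that for each $c\in(0,1/2)$,
\begin{equation}\label{inward}
r\,d|q|\le\sqrt\kappa\,{\rm sgn}(q)\,dW+O(1/r)\,dr+dV\qquad\hbox{while $r$ is large and }1-c\le|q|\le1-c/2 .
\end{equation}
Then with positive probability $C_j$ is touched and $\zeta<\infty$.
\end{lem}

\pf Take a smooth simple arc in $D$ from $\xi(0)$ that ends with a vertical segment at the midpoint $z_0$ of $C_j$. Stop it at distance $\eta$ from $z_0$. A test function with gradient $O(1/(|z-z_0|+\eta))$ gives $r\le C\log(1/\eta)$. On each side of the vertical segment, at a small distance $a\ge2\eta$ from $z_0$, the harmonic measure of $C_j$ has normal derivative at least $c/a$. So $X^\pm\ge c\log(1/\eta)$.

The function $\Im g_t$ dominates the harmonic function that vanishes on $\RR$, on $K$ and on the whole arc, and equals $\Im z+o(1)$ at $\infty$. So it is bounded below on a fixed loop around $C_k$, $k\ne j$, and therefore so is $y_k$. Thus there is $c>0$ such that the arc produces states with
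\[
|q|<1-c,\qquad y_k>c\ \ (k\ne j),\qquad r>r_1,
\]
for arbitrarily large $r_1$. These conditions are open. The slits depend continuously on $\xi$, whose law is locally equivalent to that of $\xi(0)+\sqrt\kappa B$. So such a state is reached at some time $t_1$ with positive probability.

If $r_1$ is large, then with conditional probability at least $1/2$ the later oscillation of $\int\sqrt\kappa\,dW/r$ is less than $c/4$. By \eqref{inward}, $|q|\le1-c/2$ then holds up to $\zeta$. As long as $y_k\ge c/2$ for all $k\ne j$, we have $\wt m\le\sum_{k\ne j}1/y_k\le C$. Proposition \ref{P:est}(iv) and Lemma \ref{L:apriori}(iii) then give $y\le C/r$ and $n\ge1/(2y)$, so
\[
dt\le y^2dr\le Cr^{-2}dr .
\]
This period therefore lasts at most $C/r_1$ in the time $t$. By Lemma \ref{L:apriori}(iii), that is too short for any $y_k$ to fall from $c$ to $c/2$. So the period lasts until $\zeta$, and $\zeta\le t_1+C/r_1$.

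Finally $-d\log y\le Cy^{-2}dt\le C\,dr$. If $r_*$ were finite, all heights would stay bounded below, contrary to (F3). \qed

\begin{thm}\label{T:phase}
Let $b=\lambda\bB$ and $0<\kappa<8$. Then $\QQ(\cA)>0$, and the following hold.

\noindent{\rm(i)} If $\lambda>0$, then $\PP(\cA)=1$ and $\PP$ is equivalent to $\QQ(\,\cdot\mid\cA)$.

\noindent{\rm(ii)} If $\lambda\le0$, then $0<\PP(\cA)<1$, and $\zeta<\infty$ a.s.\ on $\cA^c$.

\noindent{\rm(iii)} The explosion probability $\PP(\zeta<\infty)$ is $0$ if $\kappa\le4$ and $\lambda>0$. It lies in $(0,1)$ if $\kappa\le4$ and $\lambda\le0$, and it is $1$ if $\kappa>4$.
\end{thm}

\pf Let $\lambda>0$. By Propositions \ref{P:Xinf} and \ref{P:q}(i), each slit is a.s.\ not touched. Theorem \ref{T:equiv} then gives (i) and $\QQ(\cA)>0$. The same theorem now gives $\PP(\cA)>0$ for every drift satisfying (M).

Let $\lambda\le0$. Then \eqref{dq2} implies \eqref{inward}, so $\PP(\cA)<1$. Write $r_k$ for the time $r$ of the $k$th slit. If $C_k$ is touched, Propositions \ref{P:Xinf}, \ref{P:q} and \ref{P:est}(iv) give $m\ge1/(2y_k)\ge cr_k$ eventually. Hence
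\[
\int^\zeta n_k^2m^{-2}dt\le C\int^\infty r_k^{-2}dr_k<\infty .
\]
On $\cA^c$ the integral on the left is also finite for the untouched slits, because $m$ is bounded below. Since $\sum_kn_k^2/m^2\ge1/N$, we get $\zeta<\infty$. Part (iii) follows from (i), (ii) and Theorem \ref{T:equiv}(ii). \qed

\section{Singularity when a slit is touched}

We now show that the event $\cA$ in Theorem \ref{T:equiv}(ii) cannot be enlarged. We use Janiszewski's theorem \cite[\S1.1]{P}: if two closed subsets of the sphere have connected intersection and neither separates two given points, then their union does not separate them.

\begin{lem}\label{L:hit}
Assume {\rm(M)}. Then $\PP$-a.s.\ on $\cA^c\cap\{I<\infty\}$ we have $\zeta<\infty$, exactly one slit $C_j$ is touched, the heights $y_k$, $k\ne j$, stay bounded below, and $X\to\infty$.
\end{lem}

\pf By Theorem \ref{T:equiv}(i), the almost sure properties of SLE hold on this event. So the hulls are generated by a curve $\gamma$ that first meets $K$ at a finite time $T$, at a point $z_0$ of some $C_j$. By Lemma \ref{L:apriori}(iv), $\zeta<\infty$.

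Let $z\in K\setminus\{z_0\}$. Choose $t_0$ so that $\gamma[t_0,T]$ lies in a small disc not containing $z$. Choose $t_1\in(t_0,T)$ so that $\gamma[t_1,T]$ misses $\RR\cup\gamma[0,t_0]$. The sets $\RR\cup\{\infty\}\cup\gamma[0,t_1]$ and $\gamma[t_0,T]$ intersect in $\gamma[t_0,t_1]$. By Janiszewski's theorem, $z$ is not in the hull $F$ at time $T$. So $F\cap K=\{z_0\}$, and by the same theorem $D\setminus F$ is connected.

As in the proof of Lemma \ref{L:explode}, it follows that $y_k$ is bounded below for $k\ne j$. Moreover $\vp_j^t$ dominates the harmonic measure of $C_j$ in $D\setminus F$. Comparison at $\infty$ shows that $L+y$ is bounded below, and then so is $L$, by Proposition \ref{P:est}(iv). By (F3), $R\to0$. Lemma \ref{L:static}(i) for a single slit gives $n^\circ(x)\ge1/(4\pi(R+|x-\xi|))$ when $R+|x-\xi|\le L$. By \eqref{w0}, $X^\pm\to\infty$. \qed

\begin{thm}\label{T:sing}
Let $b=\lambda\bB$ and $(\kappa,\lambda)\ne(6,-1)$. Then $\PP$ and $\QQ$ are mutually singular on $\cA^c$. Consequently $\PP\ll\QQ$ if and only if $\kappa<8$ and $\lambda>0$, and $\PP\perp\QQ$ if and only if $\kappa\ge8$.
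\end{thm}

\pf By Theorems \ref{T:equiv} and \ref{T:phase}, it suffices to show that ${\cal E}=\cA^c\cap\{I<\infty\}$ is null for one of the two laws. For $\lambda>0$ this follows from Lemma \ref{L:hit} and Proposition \ref{P:q}(i). If $\kappa=6$, then $\delta=(1+\lambda)\bB$, so $\cal E$ is the same set for all $\lambda\ne-1$. It is $\QQ$-null by the case $\lambda=1$.

Now let $\kappa\ne6$ and $\lambda\le0$, and work on $\cal E$ under $\PP$. By Lemma \ref{L:hit} and Proposition \ref{P:q}, $q\to q_\infty\in(-1,1)$ and $\wt m$ is bounded. By Proposition \ref{P:est} and Lemmas \ref{L:static}(iii) and \ref{L:apriori}(iii),
\begin{equation}\label{limits}
y\to0,\qquad ny\to1,\qquad y\bB/\pi\to q_\infty,\qquad d(y^2)/dt\to0 .
\end{equation}
We take a scaling limit at the tip. Let $\varrho_l=2^{-l}$, and let $t_l$ be the time at which $y=\pi\varrho_l$. Write $t=t_l+\varrho_l^2u$ with $0\le u\le1$. By \eqref{limits}, $(t_{l+1}-t_l)/\varrho_l^2\to\infty$, and $y(t)/\varrho_l\to\pi$ uniformly in $u$.

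Fix a continuous nowhere differentiable function $w$ on $[0,1]$ with $w(0)=0$. Brownian motion stays uniformly close to $w$ with positive probability. So by the conditional Borel-Cantelli lemma there is a.s.\ a subsequence along which $\sqrt\kappa\,(B_t-B_{t_l})/\varrho_l\to w(u)$ uniformly. Along it,
\[
(\xi(t)-\xi(t_l))/\varrho_l\to\omega(u):=w(u)+\lambda q_\infty u .
\]

By Proposition \ref{P:est}(iv), the rescaled domain below the slit converges to the strip of height $\pi$. The rescaled kernel $P_{D_t}$ then converges to the Poisson kernel of this strip. Also $\varrho_l\sum_kP_k^*\to0$ by Lemma \ref{L:static}(ii). The real additive constant in $\Psi$ is fixed by \eqref{limits}. Hence, locally uniformly in $|\Im z|<\pi$,
\[
-2\pi\varrho_l\Psi_{D_t}(\xi(t)+\varrho_lz,\xi(t))-\coth(z/2)\ \longrightarrow\ -q_\infty .
\]

Consider the univalent functions
\[
\phi_u^{(l)}(z)=\frac{\Phi_t(\xi(t_l)+\varrho_lz)-\Phi_{t_l}(\xi(t_l))}{\varrho_l\Phi_{t_l}'(\xi(t_l))} .
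\]
By \eqref{dPhi} and the distortion theorem, $|\partial_u\phi_u^{(l)}|\le C|(\phi_u^{(l)})'(0)|$ on each compact subset of the strip $|\Im z|<\pi$. By Gronwall's inequality, $|(\phi_u^{(l)})'(0)|$ is bounded above and below. So a further subsequence converges to univalent functions $\phi_u$ on the strip, which satisfy
\begin{equation}\label{limiteq}
\partial_u\phi_u(z)=\frac{2\phi_u'(\omega)^2}{\phi_u(z)-\phi_u(\omega)}-\phi_u'(z)\Big(\coth\frac{z-\omega}2-q_\infty\Big).
\end{equation}

Since $I<\infty$, we have $\int_0^1(\varrho_l\delta)^2du\to0$. By \eqref{dU}, the function
\[
J(u,x)=\frac{\phi_u''(x)}{\phi_u'(x)}-a,\qquad a:=\frac{2(1+\lambda)q_\infty}{6-\kappa},
\]
vanishes on the graph of $\omega$. The function $J$ and all its $x$-derivatives are $C^1$ in $(u,x)$, while $\omega$ is nowhere differentiable. By the implicit function theorem, $\partial_xJ$ also vanishes on the graph. By induction so do all the $x$-derivatives, and so $J\equiv0$ by analyticity.

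Thus $\phi_u$ is an affine function of $e^{az}$, or of $z$ if $a=0$, and the left side of \eqref{limiteq} is entire. The second term on the right has its poles on $\omega+2\pi i\ZZ$. The first has its poles on $\omega+2\pi ia^{-1}\ZZ$, or only at $\omega$ if $a=0$. These sets must coincide, so $|a|=1$. For $\lambda<0$ this is impossible, because $q_\infty=0$. For $\lambda=0$ it forces $q_\infty=\pm(6-\kappa)/2$, which has probability zero by Proposition \ref{P:q}(iii). \qed

\section{The explosion problem for Laplacian-$b$ motion}

\begin{thm}\label{T:LM}
For $\SKLE_{\sqrt\kappa,\bL}$ in any standard slit domain with at least one slit, $\zeta=\infty$ a.s.\ if and only if $\kappa\le4$. In that case the evolution is a simple curve that tends to $\infty$ and stays at a positive distance from the slits. Its law is equivalent to that of $\SLE_\kappa$ conditioned to avoid them.
\end{thm}

\pf For any $\eta>0$ we have $\sqrt{\wt m/n}\le\eta+\wt m/(\eta n)$, and the last term can be absorbed into $dV$. So by \eqref{dXLM}, for each $\eta>0$ there is $M_\eta$ such that, while $X,|Y|\ge M_\eta$,
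\begin{equation}\label{dYLM}
d|Y|=\sqrt\kappa\,{\rm sgn}(Y)\,dW+\Big[\frac{6-\kappa}2+e\Big]dr+dV,\qquad|e|\le\eta .
\end{equation}

If $\kappa\ge8$, then \eqref{dYLM} implies \eqref{inward}, and Lemma \ref{L:explode} gives $\PP(\zeta<\infty)>0$. If $4<\kappa<8$, the same conclusion follows from Theorem \ref{T:equiv}(ii) and $\QQ(\cA)>0$.

Let $\kappa\le4$, and suppose that $C_j$ is touched. By Proposition \ref{P:Xinf}, $X\to\infty$. So the drift of $Y$ is eventually bounded, by Theorem \ref{T:SDE}(i). With $\eta=1/4$, the drift in \eqref{dYLM} is at least $3/4$.

At any time $\sigma$ with $|Y|\le M_\eta$, and for any constant $a$, the event that $\sqrt\kappa(W_{\sigma+u}-W_\sigma)\ge a-u/4$ for all $u\ge1$ has a fixed positive probability. If $a$ and $\sigma$ are large, it forces $Y>M_\eta$ from time $\sigma+1$ on. Hence $|Y|>M_\eta$ eventually. Then \eqref{dYLM} and the law of large numbers give $|Y|\ge r/2$ eventually.

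By symmetry suppose that $Y$ is eventually negative. For every $\eta>0$ we then eventually have $dX\le\sqrt\kappa\,dW+\eta\,dr+dV$. So $\int^\infty e^{-X}dr<\infty$ by Lemma \ref{L:exp}. Since $\int^\infty(\wt m/n)\,dr<\infty$, the Cauchy-Schwarz inequality gives $\int^r\sqrt{\wt m/n}\,du=o(\sqrt r)$. Integrating \eqref{dXLM}, we obtain for all large $r$
\[
0<X(r)\le\sqrt\kappa\,W_r+o(\sqrt r).
\]
This contradicts the law of the iterated logarithm. Hence $\PP(\cA)=1$, and Theorem \ref{T:equiv}(ii) gives the remaining statements. \qed

\end{document}
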